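\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand\mypar[1]{\par\medskip\noindent\textbf{#1}}
\newcommand\LT{\textup{LT}}
\newcommand\LTT{\textup{LTT}}
\newcommand\NP{\textup{\textsc{Np}}}
\newcommand\coNP{\textup{\textsc{co-Np}}}
\newcommand\PSPACE{\textup{\textsc{Pspace}}}
\newcommand\As{\mathcal{A}}
\newcommand\Loop{\mathrm{Loop}}
\newcommand\code{\mathrm{code}}
\newcommand\lpad{{\triangleright}}
\newcommand\rpad{{\triangleleft}}
\newcommand\tr[1]{\xrightarrow{#1}}
\let\le\leqslant
\let\ge\geqslant

\title{The Complexity of Separation by Locally Testable\\ and Locally Threshold Testable Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

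\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether the languages of two nondeterministic finite automata can be separated by a locally testable, or by a locally threshold testable language. Place, van Rooijen and Zeitoun showed that these problems are \coNP-hard and belong to \textsc{co-Nexptime} and \textsc{2-Expspace}, respectively. We prove that the first is \PSPACE-complete and the second is \coNP-complete. Both lower bounds hold for deterministic automata over two letters. We also show that if a locally threshold testable separator exists, then there is one that counts infixes of polynomial length up to a singly exponential threshold. The previous bounds were exponential and triply exponential, respectively.
\end{abstract}

\section{Introduction}

\mypar{Context.}
A language is \emph{locally testable} (\LT) if one can tell whether a word belongs to it from the prefix, the suffix and the set of infixes of some fixed length $k$ of this word. It is \emph{locally threshold testable} (\LTT) if one may also count the occurrences of these infixes up to a fixed threshold $d$. We call $k$ the \emph{width}. The second class has the expressive power of first-order logic with successor~\cite{Thomas,BP}. Membership of a regular language in either class has long been known to be decidable~\cite{BS,McN,TW}.

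\mypar{The separation problem.}
Separation asks whether a class has a member that contains one given regular language and avoids another. For \LT{} and \LTT, decidability follows from algebraic results on pointlike sets, see~\cite{Almeida,CN,Steinberg}. Place, van Rooijen and Zeitoun~\cite{PvRZ} gave a combinatorial and quantitative solution. Their main theorem says that if two languages recognized by a monoid $M$ are \LTT-separable, then they are separable with
\[
k=4(|M|+1)\qquad\text{and}\qquad d=\bigl(|A_k|(|M|+1)\bigr)^{|A_k|},
\]
where $|A_k|$, the number of possible neighborhoods of width $k$, is exponential in $k$. The same width suffices for \LT. In terms of the size of input automata, this width is exponential and this threshold is triply exponential. They deduce that separability is in \textsc{co-Nexptime} for \LT{} and in \textsc{2-Expspace} for \LTT, prove that both problems are \coNP-hard, and leave the exact complexities open. To our knowledge, these bounds have not been improved since.

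\mypar{Contributions.}
We close both gaps and strengthen the separation theorem. For nondeterministic input automata with $n$ states over an alphabet $A$, we prove the following.
\begin{enumerate}
\item[(a)] If there is an \LTT{} separator, then there is one of width $O(n^{10}\log(|A|+2))$ and threshold $2^{O(n^{10}\log n)}$ (Theorem~\ref{thm:ltt}). A threshold $2^{\Omega(\sqrt n)}$ may be necessary, whatever the width.
\item[(b)] \LTT-separability is \coNP-complete (Theorem~\ref{thm:conp}).
\item[(c)] \LT-separability is \PSPACE-complete. So is separability with any prescribed threshold (Theorem~\ref{thm:pspace}), and in this setting a width $2^{\Omega(\sqrt n)}$ may be necessary.
\end{enumerate}
Thus, unless $\NP=\PSPACE$, the larger class has the easier separation problem.

The algorithms of~\cite{PvRZ} build an automaton with exponentially many states and letters. Its states record sets of input states that share a loop, and its letters record sets of pairs of states that are joined by a common word. We remove these two exponentials one at a time.

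For the states, suppose that the run on a word of the first language visits a state $h_1$, and that the run on a word of the second visits $h_2$. Any word that loops at both states can be inserted into both runs, so often that its infixes pass the threshold. After that, a separator cannot notice when a run switches from one such loop to another. It is therefore enough to remember the pair $(h_1,h_2)$, which we call a \emph{hub}.

For the letters, we use counting. The occurrences of a rare infix in the two words can be matched one to one. A frequent infix is read many times between the same two states in each word, and any other occurrence only needs to be compared with these two popular ones. Hence, at the price of a polynomial factor in the threshold, we never have to synchronize more than three occurrences. The lower bounds in (c) show that some loss in the threshold is unavoidable.

\mypar{Related work.}
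The closest work is~\cite{PvRZ}, from which we take three ingredients. Our links are a variant of its synchronizable sets of pairs of states. Raising loops to a high power to defeat every width (Section~\ref{sec:sound}) and pumping frequent letters to defeat every threshold (Section~\ref{sec:threshold}) also follow that paper. To cut words in a locally determined way, we use a quantitative form of Krieger's marker lemma~\cite{Krieger}, proved with the ruling set procedure of Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP}. The use of Parikh images for \LTT{} goes back to Boja\'nczyk~\cite{Boj}, and we encode them by flows as in~\cite{SSMH}.

Steinberg~\cite{Steinberg} and Place and Zeitoun~\cite{PZsucc} proved general transfer theorems that remove the successor relation from a separation problem. They start from monoids, which may be exponentially larger than automata. For varieties of languages, automata and monoids lead to the same complexity~\cite{PZcompl}, but \LT{} and \LTT{} lack the required closure under inverse erasing morphisms. In the commutative setting, Collins, K\"ocher and Zetzsche~\cite{CKZ} proved that separability of semilinear sets by recognizable sets is \coNP-complete. A bound of this kind, applied after the reduction of~\cite{PvRZ}, would only give \textsc{co-Nexptime} for \LTT. Finally, separability by piecewise testable languages is \textsc{Ptime}-complete~\cite{CMM,PvRZpt,Masopust}.

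\mypar{Paper Outline.}
Sections~\ref{sec:prelims} and~\ref{sec:classes} fix the notation. Section~\ref{sec:fixed} introduces witnesses and shows that they characterize inseparability for a given threshold. Section~\ref{sec:ltt} bounds the width and the threshold of \LTT{} separators. The complexity results are in Section~\ref{sec:comp}.

\section{Preliminaries}\label{sec:prelims}

\mypar{Words and Padding.}
Let $A$ be a finite alphabet. We add two fresh letters to get $\Gamma=A\cup\{\lpad,\rpad\}$, and we set $\beta=\lceil\log_2|\Gamma|\rceil$. The \emph{padding} of $w\in A^*$ is the two-way infinite word $\bar w=\cdots\lpad\lpad\, w\,\rpad\rpad\cdots$, indexed by $\mathbb Z$ so that $w$ occupies positions $0,\dots,|w|-1$. For a finite or infinite word $u$, we denote by $u[x,x')$ the infix at positions $x,\dots,x'-1$. For $z\in\Gamma^+$, we let $|w|_z\in\mathbb N\cup\{\infty\}$ be the number of occurrences of $z$ in~$\bar w$.

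We shall use the theorem of Fine and Wilf~\cite{FW}: a word of length at least $e+e'$ with periods $e$ and $e'$ also has period $\gcd(e,e')$.

\mypar{Separability.}
A language $L$ \emph{separates} $L_1$ from $L_2$ when $L_1\subseteq L$ and $L\cap L_2=\varnothing$. If such an $L$ exists in a class $\mathcal S$, then $L_1$ and $L_2$ are \emph{$\mathcal S$-separable}.

\mypar{Automata.}
The input languages $L_1,L_2\subseteq A^*$ are given by nondeterministic finite automata (NFAs) with disjoint sets of states. Deterministic automata (DFAs) may have partial transition functions. We write $q\tr uq'$ if some path from $q$ to $q'$ is labeled by $u$.

To the NFA for $L_i$ we add two states. The state $\iota_i$ has $\lpad$-transitions to itself and to all initial states. The state $f_i$ receives $\rpad$-transitions from itself and from all final states. Let $\As_i$ be the resulting automaton and $Q_i$ its set of states. The paths from $\iota_i$ to $f_i$ are labeled exactly by the words of $\lpad^+L_i\rpad^+$. From now on,
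\[
Q=Q_1\cup Q_2\qquad\text{and}\qquad n=|Q|,
\]
so that $n$ is the total number of input states plus four.

\section{Locally Testable and Locally Threshold Testable Languages}\label{sec:classes}

Widths and thresholds are positive integers. Two elements $m,m'$ of $\mathbb N\cup\{\infty\}$ are \emph{equal up to threshold $d$} if $\min(m,d)=\min(m',d)$. This relation is compatible with addition, which we use throughout.

We write $w\equiv_k^dw'$ if $|w|_z$ and $|w'|_z$ are equal up to threshold $d$ for all $z\in\Gamma^k$. The class $\LTT[k,d]$ consists of the unions of $\equiv_k^d$-classes, and
\[
\LTT=\bigcup_{k,d}\LTT[k,d],\qquad \LT=\bigcup_k\LTT[k,1].
\]
For $k=1$ and for $k\ge3$, this is the equivalence defined in~\cite{PvRZ} by means of profiles. Indeed, a profile is an infix of $\bar w$ of length $k$ centered at a position of $w$, and for $k\ge3$ the profiles of the first and last positions determine the remaining infixes.

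Let $[L]_k^d$ be the union of the $\equiv_k^d$-classes that meet $L$. The first fact is a restatement of the definitions.

\begin{fact}\label{fact:sep}
$L_1$ and $L_2$ are $\LTT[k,d]$-separable if and only if $[L_1]_k^d$ separates $L_1$ from $L_2$, if and only if there are no $w_1\in L_1$ and $w_2\in L_2$ with $w_1\equiv_k^dw_2$.
\end{fact}

A property of a position $x$ in a padded word $\bar w$ is \emph{$m$-local} if it depends only on the infix $\bar w[x-m,x+m)$. The number of positions with such a property is the sum of the numbers $|w|_z$ over a fixed set of words $z$ of length $2m$. This gives the second fact.

\begin{fact}\label{fact:local}
If $w\equiv_{2m}^dw'$, then the numbers of positions of $\bar w$ and of $\bar w'$ having a given $m$-local property are equal up to threshold $d$.
\end{fact}

The same summation shows that $\equiv_k^d$ gets finer as $k$ grows. The last fact will serve for the lower bounds.

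\begin{fact}\label{fact:list}
Let $a\in A$ and $\ell\ge1$. If every word appears equally often, up to threshold $d$, in the lists $u_1,\dots,u_m$ and $u'_1,\dots,u'_{m'}$, then
$a^\ell u_1a^\ell\cdots u_ma^\ell\equiv_\ell^da^\ell u'_1a^\ell\cdots u'_{m'}a^\ell$.
\end{fact}

\begin{proof}
Both words begin and end with $a^\ell$, so infixes of length $\ell$ containing a padding letter occur equally often in both. Count the occurrences of any other word of length $\ell$ according to their last position. The initial $a^\ell$ contributes the same amount on both sides, and each factor $u_ja^\ell$ contributes an amount that depends only on $u_j$.
\end{proof}

\section{Separation for a Fixed Threshold}\label{sec:fixed}

This section characterizes the pairs of languages that cannot be separated with a given threshold $d$, whatever the width. We first define the objects that certify this. We then state the theorem, and prove one implication per subsection.

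\subsection{Witnesses}

\mypar{Hubs.}
A \emph{hub} is a state $h=(h_1,h_2)$ of the product automaton $\As_1\times\As_2$. The set $H=Q_1\times Q_2$ of hubs has at most $n^2/4$ elements, among which are $\iota=(\iota_1,\iota_2)$ and $f=(f_1,f_2)$. The \emph{component} of a hub is its strongly connected component in the product. We set $\Loop(h)=\{u\in\Gamma^*\mid h\tr uh\}$, which is a submonoid of $\Gamma^*$.

A \emph{node} is a pair $(q,h)\in Q\times H$. There are fewer than $n^3$ nodes. We connect them by two kinds of edges.

\mypar{Links.}
Let $h,h'\in H$ and $\varnothing\ne T\subseteq Q\times Q$. The triple $\lambda=(h,T,h')$ is a \emph{link} if there exist words $y,v\in\Loop(h)$, $u\in\Gamma^*$ and $v',y'\in\Loop(h')$, with $v,v'$ nonempty, such that for each $(q,q')\in T$ there are states $p,p'$ satisfying
\begin{equation}\label{eq:link}
q\tr yp\tr vp\tr up'\tr{v'}p'\tr{y'}q'.
\end{equation}
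The five words are the same for all pairs of $T$, whereas $p,p'$ may depend on the pair. The \emph{rank} of $\lambda$ is $|T|$. For each $(q,q')\in T$, there is an edge labeled $\lambda$ from $(q,h)$ to $(q',h')$. Note that replacing $T$ by a nonempty subset gives a link again.

\mypar{Silent Edges.}
There is an unlabeled, or \emph{silent}, edge from $(q,h)$ to $(q',h)$ if there exist words $y,v,y'$ with $v$ nonempty, a state $p$, and hubs $g,g'$ in the component of $h$ such that
\begin{equation}\label{eq:silent}
q\tr yp\tr vp\tr{y'}q',\qquad h\tr yg\tr vg,\qquad g'\tr vg'\tr{y'}h.
\end{equation}
These edges will be used to cross long periodic infixes.

\mypar{Witnesses.}
A \emph{pair of routes} is a pair $(\pi_1,\pi_2)$, where $\pi_i$ is a path from $(\iota_i,\iota)$ to $(f_i,f)$ in the graph of nodes. Paths may repeat nodes and edges. A hub $h$ is \emph{used} if $\pi_1$ or $\pi_2$ visits a node of the form $(q,h)$. The pair is \emph{anchored} if, for every used hub $h=(h_1,h_2)$, the route $\pi_1$ visits $(h_1,h)$ and the route $\pi_2$ visits $(h_2,h)$.

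Let $|\pi|_\lambda$ be the number of occurrences of the label $\lambda$ along $\pi$. A \emph{$d$-witness} is an anchored pair of routes such that $|\pi_1|_\lambda$ and $|\pi_2|_\lambda$ are equal up to threshold $d$ for every link $\lambda$. Its \emph{rank} is the largest rank of its links. It is \emph{small} if it contains at most $n^6$ distinct links of rank greater than $2$.

\subsection{Separation Theorem for a Fixed Threshold}

\begin{thm}\label{thm:fixed}
For every $d\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item\label{f:sep} $L_1$ and $L_2$ are $\LTT[\ell,d]$-separable for some $\ell$.
\item\label{f:wit} There is no $d$-witness.
\item\label{f:small} There is no small $d$-witness.
\end{enumerate}
\end{thm}

Item~\eqref{f:small} involves polynomially many nodes and links, and it will give the \PSPACE{} algorithm. The implication $\eqref{f:wit}\Rightarrow\eqref{f:small}$ is trivial. We prove $\eqref{f:sep}\Rightarrow\eqref{f:wit}$, $\eqref{f:small}\Rightarrow\eqref{f:wit}$ and $\eqref{f:wit}\Rightarrow\eqref{f:sep}$, each by contraposition.

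\subsection{\texorpdfstring{Implication $(1)\Rightarrow(2)$}{Implication (1) => (2)} in Theorem~\ref{thm:fixed}}\label{sec:sound}

By Fact~\ref{fact:sep}, it suffices to prove the following.

\begin{prop}\label{prop:sound}
If there is a $d$-witness, then for every $\ell\ge1$ there are $w_1\in L_1$ and $w_2\in L_2$ such that $w_1\equiv_\ell^dw_2$.
\end{prop}

\begin{proof}
Let $(\pi_1,\pi_2)$ be a $d$-witness. Call $z\in\Gamma^\ell$ \emph{free} if it labels a path inside the component of a used hub. Such a path extends to a loop at this hub. By concatenating loops, we obtain for each used hub $h$ a word $\gamma_h\in\Loop(h)$ containing at least $d$ occurrences of every word of length $\ell$ that labels a path in the component of $h$.

For each link $\lambda$, fix words as in~\eqref{eq:link} and set $\varphi(\lambda)=yv^\ell u(v')^\ell y'$. For each silent edge, fix words as in~\eqref{eq:silent}. We write down a word $W_i$ while following $\pi_i$:
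\begin{itemize}
\item for an edge labeled $\lambda$, we write $\varphi(\lambda)$;
\item for a silent edge, we write $yv^\ell y'$;
\item for each used hub $h$, we write $\gamma_h$ at the first visit to $(h_i,h)$. This visit exists because the pair is anchored.
\end{itemize}
The word $W_i$ labels a path from $\iota_i$ to $f_i$ in $\As_i$. Hence, up to a shift, $\cdots\lpad\lpad W_i\rpad\rpad\cdots$ is the padding of a word $w_i\in L_i$. Every free word occurs at least $d$ times in both $\bar w_1$ and $\bar w_2$.

We claim that each occurrence in $\bar w_i$ of a non-free word of length $\ell$ lies inside one of the factors $\varphi(\lambda)$ written above. Call \emph{buffers} the factors $v^\ell$ and $(v')^\ell$ written for the edges of $\pi_i$, labeled or silent. A \emph{stretch} is an interval going from the beginning of a buffer to the end of the next one. We also count as stretches the infinite interval ending with the first buffer and the infinite interval starting with the last one. Consecutive stretches overlap in at least $\ell$ positions, so every interval of length $\ell$ lies inside a stretch.

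Consider a stretch that is not the middle part $v^\ell u(v')^\ell$ of some $\varphi(\lambda)$. It surrounds one visit of $\pi_i$ to a node $(q,h)$, and it has three parts.
\begin{itemize}
\item The first part is $(v')^\ell y'$ or $v^\ell y'$ and comes from the incoming edge. By~\eqref{eq:link} and~\eqref{eq:silent}, it labels a path that ends in $h$ and stays in the component of $h$. At the start of the route, this part is $\cdots\lpad\lpad$ and $h=\iota$, so the same holds.
\item The second part is either empty or $\gamma_h$.
\item The third part is $yv^\ell$ and comes from the outgoing edge, or it is $\rpad\rpad\cdots$ and $h=f$. It labels a path that starts in $h$ and stays in the component of $h$.
\end{itemize}
All infixes of length $\ell$ of this stretch are therefore free, which proves the claim.

Let $z\in\Gamma^\ell$ be non-free, and let $c_\lambda$ be its number of occurrences in $\varphi(\lambda)$. By the claim, $|w_i|_z=\sum_\lambda c_\lambda|\pi_i|_\lambda$. The sums for $i=1$ and $i=2$ are equal up to threshold $d$, so $w_1\equiv_\ell^dw_2$.
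\end{proof}

\subsection{\texorpdfstring{Implication $(3)\Rightarrow(2)$}{Implication (3) => (2)} in Theorem~\ref{thm:fixed}}

Let $(\pi_1,\pi_2)$ be a $d$-witness. We make it small by changing labels only, so that the pair remains anchored. Call a link \emph{frequent} if it occurs at least $d$ times in both routes, and \emph{rare} otherwise.

For each ordered pair of nodes that is joined, in one of the routes, by an edge with a frequent label, select one such label. At most $n^6$ links are selected. Whenever an edge carries a frequent link that has not been selected for any pair, give it instead the link selected for its endpoints. A selected link loses no occurrence. Hence, on the edges whose original label was frequent, each link now occurs either at least $d$ times in both routes or not at all.

A rare link $(h,T,h')$ has exactly the same number of occurrences in the two routes. Match these occurrences bijectively. If two matched occurrences correspond to the pairs $\tau,\tau'\in T$, relabel both by $(h,\{\tau,\tau'\},h')$. On the edges whose original label was rare, each link now has rank at most $2$ and occurs equally often in both routes.

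Adding up the two contributions shows that the result is a small $d$-witness.\qed

\subsection{\texorpdfstring{Implication $(2)\Rightarrow(1)$}{Implication (2) => (1)} in Theorem~\ref{thm:fixed}}\label{sec:complete}

We have to extract a witness from two equivalent words. The construction depends on a bound $r\ge1$ on the rank. We shall take $r=n^2$ here and $r=3$ in Section~\ref{sec:ltt}. Set
\[
R=n^r,\qquad N=n^2R,\qquad t=2\beta N^2,\qquad k(r)=12t=24\beta n^{2r+4}.
\]
We first cut padded words into segments by a local rule that ignores the automata. We then attach hubs to the cuts, and finally turn the segments into links.

\mypar{Markers.}
The \emph{identifier} of a position $x$ of $\bar w$ is the word $\bar w[x,x+2N)$. The next lemma is the marker lemma mentioned in the introduction~\cite{Krieger,AGLP}.

\begin{lem}\label{lem:marker}
There is a $2t$-local property of positions, called being \emph{marked}, such that in every padded word $\bar w$:
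\begin{enumerate}
\item every position is at distance at most $t$ from a marked position;
\item two marked positions at distance at most $N$ have the same identifier;
\item all positions $x\le-3N$ and all positions $x\ge|w|+N$ are marked.
\end{enumerate}
\end{lem}

\begin{proof}
Encode identifiers by strings of $2\beta N$ bits. Start with all positions marked, and perform $2\beta N$ rounds. In round $j$, simultaneously unmark all positions whose $j$-th bit is $1$ and which are at distance at most $N$ from a currently marked position whose $j$-th bit is $0$.

A position that causes another one to be unmarked survives that round. So the distance to the nearest marked position grows by at most $N$ per round, which gives the first item. Two positions at distance at most $N$ that both survive round $j$ have the same $j$-th bit, which gives the second. A position as in the third item has the same identifier as all positions within distance $N$, so it is never unmarked.

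Finally, the status of $x$ after $j$ rounds depends only on the identifiers within distance $jN$. Its final status thus depends only on $\bar w[x-t,x+t+2N)$, and $2N\le t$.
\end{proof}

\mypar{Clusters.}
Split the sequence of marked positions wherever two consecutive ones are more than $N$ apart, and call the resulting sets \emph{clusters}. All elements of a cluster have the same identifier. By Lemma~\ref{lem:marker}, there are finitely many clusters. The first one is infinite to the left and has identifier $\lpad^{2N}$. The last one is infinite to the right and has identifier $\rpad^{2N}$. These two are thus distinct, and all others are finite. The distance between consecutive clusters is greater than $N$ and at most $2t+1$.

A cluster is \emph{short} if it has at most $2N$ elements, and \emph{long} otherwise. Consider a long cluster, let $e$ be the least period of its identifier, and let $s$ be the prefix of length $e$ of the identifier. We call $s$ the \emph{root} of the cluster. The distance $\delta\le N$ between two consecutive elements is a period of the identifier. Hence $e\le\delta\le N$, and $e$ divides $\delta$ by the theorem of Fine and Wilf. It follows that
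\begin{equation}\label{eq:root}
\bar w[x,x')\in s^+\quad\text{for all elements $x<x'$ of the cluster.}
\end{equation}

\mypar{Gates and Segments.}
To each cluster we associate one or two intervals, called \emph{gates}. Let $x$ and $x'$ be the least and greatest elements of the cluster, when they exist.
\begin{itemize}
\item A short cluster has the single gate $[x,x+N)$, which is both its \emph{entry} and its \emph{exit}.
\item A long cluster with root $s$ has entry $[x,x+|s|N)$ and exit $[x'-|s|N,x')$. By~\eqref{eq:root}, these intervals are disjoint and both carry the word $s^N$. The first cluster has only an exit, and the last one has only an entry.
\end{itemize}
The \emph{content} of a gate is the word that it carries. Its length is a multiple of $N$. The exit of a cluster lies entirely to the left of the entry of the next cluster. The interval from the beginning of this exit to the end of this entry is a \emph{segment}. The \emph{type} of the segment is the triple $(z,z_0,z')$, where $z$ and $z'$ are the contents of its two gates and $z_0$ is the infix between them.

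\begin{lem}\label{lem:types}
If $w_1\equiv_{k(r)}^dw_2$, then for each type $\theta$, the numbers of segments of type $\theta$ in $\bar w_1$ and $\bar w_2$ are equal up to threshold $d$.
\end{lem}

\begin{proof}
Represent a segment by the greatest element $x$ of its left cluster. By Fact~\ref{fact:local}, it is enough to check that representing a segment of type $\theta$ is $6t$-local.

The marks in $[x,x+N]$ tell whether $x$ is the greatest element of a cluster. If it is, the marks in $[x-2N^2,x]$ tell whether this cluster is short and, in that case, where it starts. The next cluster starts at some $x'\le x+2t+1$, and the marks in $[x',x'+2N^2]$ tell whether it is short. Roots are read from the identifiers of $x$ and $x'$. Since $2N^2\le t$, all these marks and identifiers, as well as the segment itself, lie in $[x-t,x+3t+1]$. As being marked is $2t$-local, the result follows.
\end{proof}

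\mypar{Choosing the Hubs.}
Fix $w_1\in L_1$ and $w_2\in L_2$ with $w_1\equiv_{k(r)}^dw_2$. Fix an accepting run on $w_i$ and extend it to $\bar w_i$. We denote by $\rho_i(x)$ the state reached just before reading position $x$. Thus $\rho_i(x)=\iota_i$ for $x<0$, and $\rho_i(x)=f_i$ for $x>|w_i|$.

Every gate belongs to a segment, so by Lemma~\ref{lem:types} the same contents appear in both words. For each such content $z$, choose a \emph{reference gate} with content $z$ in each $\bar w_i$, and let $x_i$ be its first position. For $z=\lpad^N$ and $z=\rpad^N$, choose the gates of the infinite clusters.

Write $|z|=eN$, and consider the hubs $\bigl(\rho_1(x_1+o),\rho_2(x_2+o)\bigr)$ for the $N$ offsets $o=e,2e,\dots,Ne$. Since $N\ge4R|H|$, some hub $h^z$ is obtained for $2R+1$ offsets $o^z_0<\dots<o^z_{2R}$. We then have
\begin{equation}\label{eq:offsets}
z[o^z_j,o^z_{j'})\in\Loop(h^z)\qquad\text{for }0\le j\le j'\le2R.
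\end{equation}
By the choice of reference gates, $h^z=\iota$ for $z=\lpad^N$, and $h^z=f$ for $z=\rpad^N$.

Now take any gate of $\bar w_i$, with content $z$ and first position $x$. Its \emph{center} is $x+o^z_R$, and its \emph{node} is $\bigl(\rho_i(x+o^z_R),h^z\bigr)$. Reading the gates of $\bar w_i$ from left to right gives a sequence of nodes from $(\iota_i,\iota)$ to $(f_i,f)$. The two sequences satisfy the anchoring condition, because the reference gate for $z$ in $\bar w_i$ has node $(h^z_i,h^z)$.

\mypar{Choosing the Edges.}
Two consecutive gates are either the entry and exit of a finite long cluster, or the two gates of a segment. We treat these cases in turn.

\begin{lem}\label{lem:silent}
There is a silent edge from the node of the entry of a finite long cluster to the node of its exit.
\end{lem}

\begin{proof}
Let $s$ be the root. Both gates have content $z=s^N$, so their nodes are of the form $(q,h)$ and $(q',h)$ with $h=h^z$. The offsets for $z$ are multiples of $|s|$, and the cluster has more than $2N$ elements. By~\eqref{eq:root}, the infix between the two centers is therefore $s^m$ for some $m\ge N\ge n$. Some state repeats at the boundaries of these copies of $s$, so
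\[
q\tr{s^a}p\tr{s^b}p\tr{s^{a'}}q'\qquad\text{for some state $p$ and integers $a,a'\ge0$, $b\ge1$.}
\]
By~\eqref{eq:offsets}, $s^c\in\Loop(h)$ for some $c\ge1$. Hence there are hubs $g^{(j)}$, indexed by $j\in\mathbb Z/c\mathbb Z$, with $g^{(0)}=h$ and $g^{(j)}\tr sg^{(j+1)}$. They all lie in the component of $h$. Condition~\eqref{eq:silent} holds with $y=s^a$, $v=s^{bc}$, $y'=s^{a'}$, $g=g^{(a)}$ and $g'=g^{(-a')}$.
\end{proof}

The \emph{step} of a segment of $\bar w_i$ is the pair of states taken by $\rho_i$ at the centers of its two gates. For a type $\theta=(z,z_0,z')$, let $T_\theta$ be the set of steps of all segments of type $\theta$ in $\bar w_1$ and $\bar w_2$. For $T\subseteq T_\theta$, set $\lambda(\theta,T)=(h^z,T,h^{z'})$.

\begin{lem}\label{lem:link}
If $T\subseteq T_\theta$ and $1\le|T|\le r$, then $\lambda(\theta,T)$ is a link.
\end{lem}

\begin{proof}
For each element of $T$, pick a segment of type $\theta$ with that step. This gives at most $r$ runs on the same word $zz_0z'$. At each position, their states form a tuple that can take at most $n^r=R$ values. So the tuple is the same at two offsets $o^z_a,o^z_b$ of the left gate with $R\le a<b\le2R$. It is also the same at two offsets $o^{z'}_{a'},o^{z'}_{b'}$ of the right gate with $0\le a'<b'\le R$.

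Cut the infix between the two centers at these four places, and call the five factors $y,v,u,v',y'$. Then~\eqref{eq:link} holds for each pair of $T$, and $v,v'$ are nonempty. By~\eqref{eq:offsets}, we have $y,v\in\Loop(h^z)$ and $v',y'\in\Loop(h^{z'})$.
\end{proof}

A \emph{labeling} assigns to each segment of $\bar w_1$ and $\bar w_2$, say of type $\theta$, a set $T\subseteq T_\theta$ that has at most $r$ elements and contains the step of this segment. It is \emph{$d'$-balanced} if, for all $\theta$ and $T$, the numbers of segments of type $\theta$ that receive $T$ in the two words are equal up to threshold $d'$. The next lemma sums up the construction.

\begin{lem}\label{lem:labeling}
If there is a $d'$-balanced labeling, then there is a $d'$-witness of rank at most $r$.
\end{lem}

\begin{proof}
Join the nodes of consecutive gates as follows. Across a finite long cluster, use the silent edge of Lemma~\ref{lem:silent}. Across a segment of type $\theta$ that receives $T$, use the edge labeled $\lambda(\theta,T)$, which exists by Lemma~\ref{lem:link}. We obtain an anchored pair of routes. For a link $\lambda$, the number $|\pi_i|_\lambda$ is the sum, over all $(\theta,T)$ with $\lambda(\theta,T)=\lambda$, of the number of segments of $\bar w_i$ of type $\theta$ that receive $T$. The two sums are equal up to threshold $d'$.
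\end{proof}

We can now finish the proof of Theorem~\ref{thm:fixed}. Assume that Item~\eqref{f:sep} fails and take $r=n^2$. By Fact~\ref{fact:sep}, there are $w_1\in L_1$ and $w_2\in L_2$ with $w_1\equiv_{k(r)}^dw_2$. Assign the whole set $T_\theta$ to every segment of type $\theta$. This labeling is $d$-balanced by Lemma~\ref{lem:types}, so Lemma~\ref{lem:labeling} gives a $d$-witness.\qed

\section{Separation by LTT Languages}\label{sec:ltt}

When the threshold is not prescribed, links of rank at most $3$ are enough. There are only polynomially many of them, and this leads to our main theorem. Recall that $n$ is the number of input states plus four and that $\beta=\lceil\log_2(|A|+2)\rceil$.

\begin{thm}\label{thm:ltt}
Set $k=24\beta n^{10}$, $d=n^{n^{10}}$ and $D=d/n^4$. The following conditions are equivalent:
\begin{enumerate}
\item\label{l:sep} $L_1$ and $L_2$ are \LTT-separable.
\item\label{l:wit} There is no $D$-witness of rank at most $3$.
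\item\label{l:kd} $L_1$ and $L_2$ are $\LTT[k,d]$-separable.
\item\label{l:clos} The language $[L_1]_k^d$ separates $L_1$ from $L_2$.
\end{enumerate}
\end{thm}

Fact~\ref{fact:sep} gives $\eqref{l:kd}\Leftrightarrow\eqref{l:clos}$, and $\eqref{l:kd}\Rightarrow\eqref{l:sep}$ is trivial. We prove $\eqref{l:wit}\Rightarrow\eqref{l:kd}$ in the first subsection and $\eqref{l:sep}\Rightarrow\eqref{l:wit}$ in the second. The third one shows that an exponential threshold cannot be avoided.

\subsection{Bounding the Rank and the Width}

Observe that $k=k(3)$ in the notation of Section~\ref{sec:complete}. The implication $\eqref{l:wit}\Rightarrow\eqref{l:kd}$ is the contrapositive of the case $d'=D$ of the following proposition.

\begin{prop}\label{prop:rank}
Let $d'\ge1$. If $L_1$ and $L_2$ are not $\LTT[k,n^4d']$-separable, then there is a $d'$-witness of rank at most $3$.
\end{prop}

\begin{proof}
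Take $w_1\in L_1$ and $w_2\in L_2$ with $w_1\equiv_k^{n^4d'}w_2$, and apply the construction of Section~\ref{sec:complete} with $r=3$. By Lemma~\ref{lem:labeling}, we only need a $d'$-balanced labeling. We define it separately for each type $\theta$. Lemma~\ref{lem:types} leaves two cases.

Suppose first that both words have the same number of segments of type $\theta$. Match these segments bijectively. If two matched segments have steps $\tau$ and $\tau'$, assign $\{\tau,\tau'\}$ to both. Each set is then assigned equally often in the two words.

Otherwise, both words have at least $n^4d'$ segments of type $\theta$. Since $|T_\theta|\le n^2$, there is, for $i=1,2$, a step $\tau_i$ shared by at least $n^2d'$ of these segments in $\bar w_i$. For $\tau\in T_\theta$, let
\[
S_\tau=\{\tau,\tau_1,\tau_2\}.
\]
Among the segments of $\bar w_i$ with type $\theta$ and step $\tau_i$, choose disjoint groups of $d'$ segments, one group for each $\tau\in T_\theta$. Assign $S_\tau$ to the segments in the group of $\tau$, which is allowed because $\tau_i\in S_\tau$. To each remaining segment of type $\theta$, assign the set $S_\tau$ where $\tau$ is its own step. Only the sets $S_\tau$ are assigned, and each of them is assigned at least $d'$ times in both words.
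\end{proof}

Together with Theorem~\ref{thm:fixed}, this shows that any separator can be traded for one of polynomial width, at a polynomial cost in the threshold.

\begin{cor}\label{cor:trade}
If $L_1$ and $L_2$ are $\LTT[\ell,d']$-separable for some $\ell$, then they are $\LTT[k,n^4d']$-separable. In particular, \LT-separable languages are $\LTT[k,n^4]$-separable.
\end{cor}

\subsection{Bounding the Counting Threshold}\label{sec:threshold}

By Theorem~\ref{thm:fixed}, the implication $\eqref{l:sep}\Rightarrow\eqref{l:wit}$ follows from the next proposition. The argument is the pumping of~\cite[Section~5.2]{PvRZ}. The bound improves because we apply it to polynomially many links instead of all infixes.

\begin{prop}\label{prop:pump}
If there is a $D$-witness of rank at most $3$, then there is a $d'$-witness for every $d'\ge1$.
\end{prop}

\begin{proof}
Let $(\pi_1,\pi_2)$ be such a witness, and let $m\ge1$ be the number of distinct links in it. Both routes contain all of these links, and $m\le|H|^2(n^2)^3\le n^{10}/16$. Set $C=n^{13}$. Since $n\ge4$, we have $13(m+1)\le n^{10}-4$, that is, $C^{m+1}\le D$.

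One of the $m+1$ intervals $[C^j,C^{j+1})$, $0\le j\le m$, contains none of the $m$ numbers $|\pi_1|_\lambda$. Fix such a $j$. As $C^{j+1}\le D$, each link of the witness is of one of two kinds. A \emph{light} link occurs equally often in both routes, and fewer than $C^j$ times. A \emph{heavy} link occurs at least $C^{j+1}$ times in both routes.

Deleting the edges with a light label cuts $\pi_i$ into at most $m(C^j-1)+1\le mC^j$ pieces. A heavy link $\lambda$ thus occurs at least $C/m\ge n^3$ times in a single piece, and two of these occurrences leave from the same node. The part of $\pi_i$ between these two visits is a closed path that contains $\lambda$ and no light link. Insert $d'$ further copies of it.

Do this for each heavy link and each route. The sets of visited nodes and the numbers of occurrences of light links are unchanged, and each heavy link now occurs at least $d'$ times in both routes. The result is a $d'$-witness.
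\end{proof}

This completes the proof of Theorem~\ref{thm:ltt}.

\subsection{Optimality of the Counting Threshold}\label{sec:opt}

It is shown in~\cite{PvRZ} that separators of width $1$ may need an exponential threshold. We extend this to all widths by spacing the letters apart. For $K\subseteq\{1,\dots,\sigma\}^*$, let
\[
K^\sharp=\bigcup_{j_1\cdots j_m\in K}a^+b^{j_1}a^+\cdots b^{j_m}a^+\ \subseteq\ \{a,b\}^*.
\]
An automaton for $K$ gives one for $K^\sharp$ by adding a counter for the current block of $b$'s. This multiplies the number of states by $O(\sigma)$ and preserves determinism.

\begin{lem}\label{lem:sharp}
Let $d'\ge1$. The languages $K_1^\sharp,K_2^\sharp$ are $\LTT[\ell,d']$-separable for some $\ell$ if and only if $K_1,K_2$ are $\LTT[1,d']$-separable.
\end{lem}

\begin{proof}
We use Fact~\ref{fact:sep}. Suppose that $u_1\in K_1$ and $u_2\in K_2$ satisfy $u_1\equiv_1^{d'}u_2$. For any $\ell$, encode them using $a^\ell$ for each $a^+$. The encodings are $\equiv_\ell^{d'}$-equivalent by Fact~\ref{fact:list}. Conversely, the number of occurrences of $j$ in a word is the number of occurrences of $ab^ja$ in any of its encodings. So $\equiv_{\sigma+2}^{d'}$-equivalent encodings come from $\equiv_1^{d'}$-equivalent words.
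\end{proof}

\begin{prop}\label{prop:optd}
For every $m\ge1$, there are two NFAs with $O(m^2)$ states over $\{a,b\}$ whose languages are \LTT-separable, but are not $\LTT[\ell,2^{2m-1}]$-separable for any $\ell$.
\end{prop}

\begin{proof}
Consider the following languages over $2m$ letters, which have automata with $O(m)$ states:
\begin{align*}
K_1&=a_1(a_2a_3^2)^*(a_4a_5^2)^*\cdots(a_{2m-2}a_{2m-1}^2)^*(a_{2m}^3)^*,\\
K_2&=(a_1a_2^2)^*(a_3a_4^2)^*\cdots(a_{2m-1}a_{2m}^2)^*.
\end{align*}
By~\cite[Section~5.3]{PvRZ}, they are $\LTT[1,2^{2m-1}+1]$-separable but not $\LTT[1,2^{2m-1}]$-separable. Identify $a_j$ with $j$ and apply Lemma~\ref{lem:sharp}.
\end{proof}

\section{Complexity: upper and lower bounds}\label{sec:comp}

In the two theorems below, the upper bounds hold for NFAs whose alphabet is part of the input. The lower bounds hold for DFAs over $\{a,b\}$.

\begin{thm}\label{thm:conp}
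\LTT-separability is \coNP-complete.
\end{thm}

\begin{thm}\label{thm:pspace}
\LT-separability is \PSPACE-complete. More generally, deciding whether two languages are $\LTT[\ell,d]$-separable for some $\ell$ is \PSPACE-complete for each fixed $d\ge1$, and also when $d$ is given in binary as part of the input.
\end{thm}

\subsection{Upper Bounds}

We first explain how to compute edges, and then how to search for a witness once its links are known.

\begin{lem}\label{lem:edges}
The silent edges and the links of rank at most $3$ can be listed in polynomial time. Whether a given triple $(h,T,h')$ is a link can be decided in polynomial space.
\end{lem}

\begin{proof}
To test $(h,T,h')$, go through the $n^{2|T|}$ ways of choosing the states $p,p'$ of~\eqref{eq:link} for all pairs of $T$. Once these states are fixed, the conditions on the five words $y,v,u,v',y'$ are independent of one another. Each of them asks for a path, nonempty in the case of $v$ and $v'$, between two given states of a product of at most $|T|+2$ copies of $\As_1$ and $\As_2$. This takes polynomial space in general, and polynomial time when $|T|\le3$. There are polynomially many triples with $|T|\le3$.

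Silent edges are handled in the same way. Once $p,g,g'$ are fixed, the conditions~\eqref{eq:silent} on $y,v,y'$ are three reachability questions in products of at most five automata.
\end{proof}

\begin{lem}\label{lem:flow}
Given the automata, a list $B$ of links and a threshold $d$ in binary, deciding whether there is a $d$-witness with all its links in $B$ is in \NP.
\end{lem}

\begin{proof}
The graph formed by the silent edges and the edges labeled in $B$ has polynomial size. For $i=1,2$, guess the set $E_i$ of edges taken by $\pi_i$. Check that $E_i$ is connected as an undirected graph and touches $(\iota_i,\iota)$ and $(f_i,f)$. Check also that the nodes touched by $E_1$ and $E_2$ satisfy the anchoring condition.

Introduce an integer variable, constrained to be at least $1$, for each $i$ and each edge of $E_i$. By Euler's theorem, the values of these variables are the edge multiplicities of a route $\pi_i$ exactly when outflow minus inflow is $1$ at $(\iota_i,\iota)$, is $-1$ at $(f_i,f)$, and is $0$ at every other node. Each number $|\pi_i|_\lambda$ is a sum of variables. For each $\lambda\in B$, guess whether to require $|\pi_1|_\lambda=|\pi_2|_\lambda$ or to require that both numbers be at least $d$.

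We are left with a system of linear equations and inequalities of polynomial size. Its solvability over the natural numbers is in \NP~\cite{BT}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:conp}]
By Theorem~\ref{thm:ltt}, the languages are not \LTT-separable if and only if there is a $D$-witness of rank at most $3$. The number $D=n^{n^{10}-4}$ can be written in binary in polynomial time. List all links of rank at most $3$ by Lemma~\ref{lem:edges}, and apply Lemma~\ref{lem:flow}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pspace}]
By Theorem~\ref{thm:fixed}, it suffices to decide whether there is a small $d$-witness. Guess at most $n^6$ triples and check that they are links by Lemma~\ref{lem:edges}. Add all links of rank at most $2$, and apply Lemma~\ref{lem:flow}. This nondeterministic procedure uses polynomial space, and we conclude by Savitch's theorem.
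\end{proof}

\subsection{Lower Bounds}

For \LTT, \coNP-hardness is proved in~\cite{PvRZ} over an alphabet that grows with the instance. The encoding of Section~\ref{sec:opt} gives a short proof over two letters.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:conp}]
We use the \NP-complete Hamiltonian path problem~\cite{GJ}. Given a graph with vertices $1,\dots,\sigma$, let $K_1$ consist of the single word $12\cdots\sigma$, and let $K_2$ be the set of sequences of $\sigma$ vertices that form a walk. Both have DFAs of polynomial size.

If there is a Hamiltonian path, then it has the same letter counts as $12\cdots\sigma$, so $K_1,K_2$ are not $\LTT[1,d]$-separable for any $d$. Otherwise every word of $K_2$ misses a letter, so they are $\LTT[1,1]$-separable. By Lemma~\ref{lem:sharp}, $K_1^\sharp$ and $K_2^\sharp$ are \LTT-separable if and only if there is no Hamiltonian path.
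\end{proof}

We turn to a fixed threshold $d$. We reduce from the problem of deciding whether the languages of a list of DFAs have an empty intersection, which is \PSPACE-complete~\cite{Kozen}. The idea is to list one word from each of these languages, and to compare the list with a list of only $d$ words. Equivalence forces all entries to begin in the same way. A binary counter then forces them to be equal.

\mypar{Clocks.}
Let $c\ge1$. For $1\le j\le c$, let $\mathcal C_j$ be the DFA over $\{1,\dots,c\}$ with states $0$ and $1$, both final, and initial state $0$. A letter smaller than $j$ leaves the state unchanged. The letter $j$ leads from $0$ to $1$. A letter greater than $j$ leads from $1$ to $0$. There are no other transitions.

View the state of $\mathcal C_j$ as the $j$-th least significant bit of a number. The only letter that all these automata can read is the index of the lowest zero bit, and reading it increments the number. So they jointly accept exactly one word of each length less than $2^c$, and they cannot jointly read any longer word.

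Say that languages $K_1,\dots,K_m$ are \emph{$c$-clocked} if no word of length $2^c$ is, for every $j$, a prefix of some word of $K_j$.

\begin{lem}\label{lem:clock}
From a list of DFAs, one can compute in polynomial time a number $c$ and DFAs for $c$-clocked languages $K_1,\dots,K_m$, with $m>d$, whose intersection is empty if and only if that of the original languages is.
\end{lem}

\begin{proof}
Let $\Delta$ be the original alphabet and $c$ the total number of states. The product automaton has at most $2^c$ states, so a nonempty intersection contains a word of length less than $2^c$. Work over $\Delta\times\{1,\dots,c\}$. Let the original automata read the first component, and let $\mathcal C_1,\dots,\mathcal C_c$ read the second. Repeat one automaton if necessary to get $m>d$.
\end{proof}

\mypar{The Reduction.}
Let $K_1,\dots,K_m$ be $c$-clocked languages over $\Sigma=\{1,\dots,\sigma\}$, with $m>d$. Let $\code:\Sigma^*\to\{a,b\}^*$ be the morphism sending $j$ to $a^jb$, and let $S=a^{\sigma+1}a^*$. Define
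\begin{equation}\label{eq:red}
\begin{aligned}
L_1&=S\;bb\,\code(K_1)\,S\;bb\,\code(K_2)\,S\cdots bb\,\code(K_m)\,S,\\
L_2&=S\,\bigl(bb\,\code(\Sigma^*)\,S\bigr)^d.
\end{aligned}
\end{equation}
By counting consecutive $a$'s up to $\sigma+1$, a DFA can decode the letters of $\Sigma$ and detect the factors from $S$. Hence, from DFAs for the $K_j$ with $s$ states in total, we can compute in polynomial time DFAs for $L_1$ and $L_2$ with $O(\sigma s)$ states.

\begin{lem}\label{lem:red}
$L_1$ and $L_2$ are $\LTT[\ell,d]$-separable for some $\ell$ if and only if $K_1\cap\dots\cap K_m=\varnothing$.
\end{lem}

\begin{proof}
Suppose that $u$ belongs to every $K_j$, and let $\ell\ge\sigma+1$. By Fact~\ref{fact:list},
\[
a^\ell\bigl(bb\,\code(u)\,a^\ell\bigr)^m\ \equiv_\ell^d\ a^\ell\bigl(bb\,\code(u)\,a^\ell\bigr)^d.
\]
These words belong to $L_1$ and $L_2$, so no width allows separation.

Conversely, let $\ell=2+(\sigma+1)2^c$, and suppose that $w_1\equiv_\ell^dw_2$ with $w_1\in L_1$ and $w_2\in L_2$. We show that the intersection is nonempty. Let $u_j\in K_j$, for $1\le j\le m$, be the words encoded in $w_1$.

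The word $bb$ occurs only at the places shown in~\eqref{eq:red}. So the words of length $\ell$ that begin with $bb$ have $m$ occurrences altogether in $\bar w_1$, and $d$ in $\bar w_2$. Since $m>d$, one of them, say $bby$, has different numbers of occurrences in the two words. It must then occur at least $d$ times in both. It is therefore the only such word in $\bar w_2$, and hence also the only one in $\bar w_1$. Thus every occurrence of $bb$ in $\bar w_1$ is followed by the same word $y$, of length $(\sigma+1)2^c$.

The set $\{ab,\dots,a^\sigma b,a^{\sigma+1}\}$ is a prefix code whose words have length at most $\sigma+1$. If all $u_j$ had length at least $2^c$, then $y$ would determine their first $2^c$ letters. They would thus have a common prefix of length $2^c$, which is impossible for $c$-clocked languages. So $|u_j|<2^c$ for some $j$, and $\code(u_j)a^{\sigma+1}$ is a prefix of $y$. Decoding after each occurrence of $bb$ gives $u_1=\dots=u_m$.
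\end{proof}

Lemmas~\ref{lem:clock} and~\ref{lem:red} complete the proof of Theorem~\ref{thm:pspace}. The same construction shows that Corollary~\ref{cor:trade} fails if the threshold is not allowed to grow.

\begin{prop}\label{prop:optk}
Fix $d\ge1$. For every $c\ge4$, there are two DFAs with $O(c^2)$ states over $\{a,b\}$ whose languages are $\LTT[\ell,d]$-separable for some $\ell$, but not for $\ell=2^{c-1}-1$.
\end{prop}

\begin{proof}
Let $\sigma=c$ and $m=c+d$. Take for $K_1,\dots,K_{m-1}$ the languages of $\mathcal C_1,\dots,\mathcal C_c$, with the first one listed $d$ times. Let $K_m$ be the set of words with exactly two occurrences of the letter $c$. These languages are $c$-clocked. Their intersection is empty, because $\mathcal C_c$ reads the letter $c$ at most once. By Lemma~\ref{lem:red}, the languages~\eqref{eq:red} are separable with threshold $d$.

The longest word accepted by all the clocks has the form $ZcZ$, where $Z$ has length $\ell=2^{c-1}-1\ge\sigma+1$. Build $w_1\in L_1$ from $m-1$ copies of $ZcZ$ followed by $ZcZcZ$, and build $w_2\in L_2$ from $d$ copies of $ZcZ$. In both, use $a^\ell$ for each factor from $S$.

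Since $|\code(Z)|\ge\ell$, every infix of length $\ell$ of $w_1$ or $w_2$ is an infix of $a^\ell\,bb\,\code(ZcZ)\,a^\ell$. It therefore occurs at least $d$ times in both words. As both words begin and end with $a^\ell$, we get $w_1\equiv_\ell^dw_2$.
\end{proof}

\section{Conclusion}

Separation of regular languages given by automata is \PSPACE-complete for \LT{} and \coNP-complete for \LTT. This answers the complexity question of~\cite{PvRZ}. The two classes also differ in the parameter that has to be large. For a prescribed threshold, a separator may need exponential width. When the threshold is free, polynomial width always suffices, but the threshold may have to be exponential.

We have not tried to optimize the exponent $10$ in Theorem~\ref{thm:ltt}, and the exact growth of the width and of the threshold remains open. It would also be interesting to determine the complexity of separation when infixes can be counted modulo constants. Our argument does not apply as it stands, since an infix that occurs often is then still visible to the separator.

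\end{document}
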